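\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\nL}{\nabla_{\!\mc L}}
\newcommand{\nH}{\nabla_{\!\mc H}}
\newcommand{\HB}{\mc H\!B}
\newcommand{\Ds}{D^{\rm s}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Re}{\RE}
\renewcommand{\Im}{\IM}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}
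\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\begin{document}

\begin{flushleft}\Large\bf
Majorization in de~Branges spaces. Liouville sets and representability of subspaces
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine all subsets $D$ of the closed upper half-plane for which every
de~Branges subspace without additional real zeros, of every de~Branges space, is
recovered by majorization on $D$ with the norm of its reproducing kernel. The
criterion is a Liouville property for the Cartwright class. We make it explicit for
curves and for regular sequences on the imaginary axis. For oblique rays we answer a
question of Baranov and Woracek in the negative, find the optimal growth condition,
and characterize the subspaces which are recovered.
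\end{abstract}

\noindent{\small{\bf AMS Classification Numbers:} 46E20, 30D15, 46E22}

\section{Introduction}

The structure of a de~Branges space of entire functions is governed by its
de~Branges subspaces, cf.\ \cite{dB}. In a Paley--Wiener space these subspaces are
singled out by exponential type, apart from common real zeros. In general, type is far
too coarse an invariant, and one would like to replace it by finer restrictions on
growth. A.~Baranov and H.~Woracek proposed to use majorants for this purpose, first on
the real line \cite{BW0}, and then on arbitrary sets \cite{BW1}; see also the sequels
\cite{BW2}, \cite{BW3}. The following notion is theirs.

\begin{definition}
For a de~Branges space $\mc H$, a set $D\subseteq\bb C^+\cup\bb R$, and a function
$\mf m:D\to[0,\infty)$, denote by $R_{\mf m}(\mc H)$ the space of all $F\in\mc H$ such
that $|F|$ and $|F^\#|$ are bounded on $D$ by a constant multiple of $\mf m$. Here
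$F^\#(z):=\overline{F(\bar z)}$. The closure of this space in $\mc H$ is denoted by
$\mc R_{\mf m}(\mc H)$.
\end{definition}

Let $\Sub^*\mc H$ be the set of all de~Branges subspaces of $\mc H$ which have the
same common real zeros as $\mc H$. Each $\mc L\in\Sub^*\mc H$ comes with the majorant
$\nL(z):=\sup\{|G(z)|:G\in\mc L,\|G\|\leq1\}$. The central results of \cite{BW1}
concern the equality
\begin{equation}\label{rep}
 \mc L=\mc R_{\nL|_D}(\mc H).
\end{equation}
By \cite[Theorem 4.1]{BW1} it always holds for $D=i[h,\infty)$, $h>0$. By
\cite[Theorem 4.2]{BW1} it holds for an oblique ray $D=e^{i\pi\beta}[h,\infty)$,
$0<\beta<\frac12$, provided that all elements of $\mc H$ have zero type with respect
to the order $(2-2\beta)^{-1}$. Whether this proviso can be dropped is posed as a
problem in \cite[Remark 4.6]{BW1}. We are not aware of later progress on these
theorems. They suggest two questions.

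\medskip\noindent
$*$ \textit{For which sets $D$ does \eqref{rep} hold for all $\mc H$ and all
$\mc L\in\Sub^*\mc H$?}

\medskip\noindent
$*$ \textit{If $D$ is an oblique ray, for which $\mc H$ and $\mc L$ does \eqref{rep} hold?}

\medskip
We answer both. Theorem~\ref{main} settles the first question with no assumption on
$D$. Unless $D$ approaches the real axis faster than every power, the answer takes a
simple form: \eqref{rep} holds for all pairs if and only if every function of
Cartwright class which is bounded on $D$ and on its mirror image is constant. If this
fails, then some subspace cannot be represented by any majorant on $D$. For instance,
the half-line in \cite[Theorem 4.1]{BW1} may be replaced by a sequence $(iy_n)$ with
nondecreasing gaps precisely when $\sum1/y_n=\infty$. It may be replaced by the curve
$\arg z=\frac\pi2-c/\log|z|$ precisely when $|c|\leq\frac\pi2$.

In particular, the problem from \cite{BW1} has a negative solution. We show that
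counterexamples occur already at finite type of the critical order. On the other hand,
the growth of $\mc H$ itself is irrelevant. It suffices to control $\nH/\nL$ along one
sequence on the imaginary axis. A necessary and sufficient condition for \eqref{rep}
is given in terms of the transfer matrix from $\mc L$ to $\mc H$.

The paper is arranged as follows. Section~2 fixes notation and provides some
constructions of entire functions. Section~3 contains the estimate behind all positive
results. The first question is treated in Section~4, and the second in Section~5.
Appendix~A contains Liouville theorems for curves and sequences, which make no
reference to de~Branges spaces. Appendix~B lists the results in a table.

\section{Preliminaries}

We write $f\lesssim g$ if $f\leq Cg$ with some constant $C$, and $f\asymp g$ if
$f\lesssim g\lesssim f$. An entire function $T$ is \emph{real} if $T=T^\#$. Area
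measure is denoted by $dA$, and the Poisson integral in $\bb C^+$ by $P[\,\cdot\,]$.

\heading{I. De~Branges spaces}
The following facts can be found in \cite{dB} and \cite[Sections 2, 3]{BW1}. The class
$\HB$ consists of all entire functions $E$ with $|E^\#|<|E|$ in $\bb C^+$. We write
$E=A-iB$ with real $A,B$. The de~Branges spaces are exactly the spaces
\[
 \mc H(E):=\{F\text{ entire}:F/E,\,F^\#/E\in H^2(\bb C^+)\},\qquad
 \|F\|^2:=\int_{\bb R}|F/E|^2\,dt,
\]
with $E\in\HB$. Equivalently, they are the nonzero Hilbert spaces of entire functions
with continuous point evaluations, in which $F\mapsto F^\#$ and the reflection
$F\mapsto\frac{z-\bar w}{z-w}F$ of a nonreal zero $w$ act isometrically. The
reproducing kernel of $\mc H=\mc H(E)$ is
\[
 K_{\mc H}(w,z)=\frac{B(z)\overline{A(w)}-A(z)\overline{B(w)}}{\pi(z-\bar w)},
\]
and $\nH(z)^2=K_{\mc H}(z,z)$. In the closed upper half-plane we have
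\begin{equation}\label{ker}
 |K_{\mc H}(i,z)|\asymp\mf m_E(z):=\frac{|E(z)|}{|z+i|}
 \lesssim\nH(z)\lesssim\frac{|E(z)|}{\sqrt{\Im z}}.
\end{equation}
Let $\mc L=\mc H(E_1)\in\Sub^*\mc H$. The kernels of $\mc L$ are majorized by
$\mf m_{E_1}$, so for every $D$
\begin{equation}\label{incl}
 \mc L\subseteq\mc R_{\mf m_{E_1}|_D}(\mc H)\subseteq\mc R_{\nL|_D}(\mc H).
\end{equation}
When proving equality here, we may and will assume that $E$ and $E_1$ have no real
zeros. Indeed, we can divide all functions by a real entire function having exactly
these zeros. Majorization then persists at each point of $D$ which is nonreal or not
isolated, and no other points will be used.

The relation $\mc H(E_1)\in\Sub^*\mc H(E)$ is equivalent to $(A,B)=(A_1,B_1)W$ with a
real entire $2\times2$-matrix function $W$, $\det W=1$, which has two properties.
First, the kernel $(W(z)JW(w)^*-J)/(z-\bar w)$, where
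$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, is positive
semidefinite. Second, the Hilbert space $\mc K(W)$ generated by this kernel contains no
nonzero constant $\binom uv$ with $uA_1+vB_1\in\mc H(E_1)$. In this situation
\begin{equation}\label{iso}
 f=\tbinom{f_+}{f_-}\mapsto Uf:=f_+A_1+f_-B_1
\end{equation}
is an isomorphism of $\mc K(W)$ onto $\mc H(E)\ominus\mc H(E_1)$. The space $\mc K(W)$
is invariant under the operators $(\Delta_wf)(z):=(f(z)-f(w))/(z-w)$, $w\in\bb C$.

\heading{II. The Cartwright class}
The class $\Cart$ consists of all entire functions $T$ of exponential type with
$\int_{\bb R}\log^+|T(t)|\,(1+t^2)^{-1}dt<\infty$. By Kre\u{\i}n's Theorem
\cite[Lecture 16]{L}, an entire function $T$ belongs to $\Cart$ if and only if $T$ and
$T^\#$ are of bounded type in $\bb C^+$.

\begin{definition}
Set $\Ds:=D\cup\{\bar z:z\in D\}$. We call $D$ a \emph{Liouville set} if each
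$T\in\Cart$ which is bounded on $\Ds$ is constant.
\end{definition}

Since $T=T_1+iT_2$ with real $T_1,T_2\in\Cart$, it is enough to test real functions.

We use three standard facts. If $f$ is of bounded type in $\bb C^+$, continuous up to
$\bb R$, and of nonpositive mean type, then $\log|f|\leq P[\log|f|]$. Next, by the
Phragm\'en--Lindel\"of Principle, a function $f$ which is analytic in a sector of
opening at most $\pi/\rho$ and bounded on its sides is bounded, provided that
$\liminf_{r\to\infty}r^{-\rho}\max_{|z|=r}\log^+|f|=0$. Finally, for nonnegative
harmonic functions $g$ in $\bb C^+$,
\begin{equation}\label{area}
 \int_{\bb C^+\cap\{|z|<2r\}}g\,dA\lesssim r^2g(ir),\qquad r>0,
\end{equation}
as one checks on $\Im z$ and on the Poisson kernels.

A positive measure $\mu$ on $\bb R$ is \emph{Poisson finite} if
$\int(1+t^2)^{-1}d\mu<\infty$. For such $\mu\neq0$ and $z\in\bb C^+$ we set
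\[
 V_\mu(z):=\int\frac{d\mu(t)}{|t-z|^2},\qquad
 q_\mu(z):=\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t).
\]
Then $\Im q_\mu=V_\mu\cdot\Im z$, and
\begin{equation}\label{V}
 |z+i|^{-2}\lesssim V_\mu(z)\lesssim|z+i|^2(\Im z)^{-2}.
\end{equation}
By dominated convergence, $V_\mu(z)\to0$ as $z\to\infty$ nontangentially.

\heading{III. Some constructions of entire functions}

\begin{lemma}\label{E0}
Let $T\in\Cart$ be real. Then there exists $E_0\in\HB$ without real zeros, such that
$|E_0|\geq1$ in $\bb C^+$ and $1,T\in\mc H(E_0)$.
\end{lemma}
\begin{proof}
Let $b$ be the Blaschke product of the zeros of $T+i$ in $\bb C^+$. The function
$E_0:=(z+i)e^{-iaz}(T+i)/b$ is entire and has no zeros in $\bb C^+\cup\bb R$. The
quotients $(z+i)/E_0$, $(z+i)T/E_0$, $E_0^\#/E_0$ are of bounded type in $\bb C^+$ and
bounded by $1$ on $\bb R$. For large $a$ they have negative mean type, and hence
modulus less than $1$ in $\bb C^+$.
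\end{proof}

The next lemma is a version of the classical construction of entire functions by
Cauchy integrals; see \cite{R} for finer results of this kind.

\begin{lemma}\label{tract}
Let $\phi$ map a domain $\Omega\subseteq\bb C$ conformally onto $\{\Re\zeta>0\}$, and
assume that $\phi$ is bounded on bounded subsets of $\Omega$. Then there exists a
nonconstant entire function $T$ which is bounded on $\bb C\setminus\Omega$ and
satisfies $|T|\lesssim e^{\Re\phi}$ in $\Omega$.
\end{lemma}
\begin{proof}
Choose a smooth function $\chi:\bb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and
$\chi=1$ on $[2,\infty)$. Set $f:=\chi(\Re\phi)e^\phi\phi^{-6}$ in $\Omega$, and $f:=0$
elsewhere. By our assumption the set $\{\Re\phi\geq1\}$ is closed in $\bb C$, so $f$
is smooth.

Let $\psi:=\phi^{-1}$. Koebe's Distortion Theorem gives
$|\zeta|^{-4}\lesssim|\psi'(\zeta)|\lesssim|\zeta|^4$ in the strip
$\Sigma:=\{1\leq\Re\zeta\leq2\}$. The function $\bar\partial f$ is supported in
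$\psi(\Sigma)$, and $|\bar\partial f(\psi(\zeta))|\lesssim|\zeta|^{-6}/|\psi'(\zeta)|$.
Hence $\bar\partial f$ is bounded, and
$\int|\bar\partial f|\,dA\lesssim\int_\Sigma|\zeta|^{-6}|\psi'|\,dA<\infty$. Therefore
$b:=\frac1{\pi z}*\bar\partial f$ is bounded, and $T:=f-b$ is entire. It has the stated
bounds, and is unbounded on $\psi([2,\infty))$.
\end{proof}

\begin{lemma}\label{thin}
If $V_\mu\gtrsim1$ on $D\cap\bb C^+$ for some Poisson finite measure $\mu$, then $D$ is
not a Liouville set.
\end{lemma}
\begin{proof}
We may assume that $V_\mu\geq1$ on $D\cap\bb C^+$. Then
$\Omega:=\{z\in\bb C^+:V_\mu(z)<1\}$ does not meet $\Ds$. We claim that $z-q_\mu(z)$
maps $\Omega$ conformally onto $\bb C^+$. This is known from free probability, cf.\
\cite{Bi}; here is a proof. The set $\Omega$ consists of those points of $\bb C^+$
where $\Im(z-q_\mu(z))>0$. The inequality
\[
 |q_\mu(z)-q_\mu(w)|\leq|z-w|\,V_\mu(z)^{1/2}V_\mu(w)^{1/2}
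\]
shows that the map is injective on $\Omega$ and bounded on bounded subsets of
$\Omega$. Let $\zeta\in\bb C^+$, and consider the self-map $\zeta+q_\mu$ of $\bb C^+$.
Its Denjoy--Wolff point is not real, since its range lies in
$\{\Im z\geq\Im\zeta\}$. It is not $\infty$, since $\Im q_\mu(iy)=o(y)$. Thus there is
a fixed point $z\in\bb C^+$, that is, $z-q_\mu(z)=\zeta$.

Now apply Lemma~\ref{tract} with $\phi:=-i(z-q_\mu(z))$. As $\Re\phi\leq\Im z$, the
resulting function is of exponential type. It is bounded on $\bb R\cup\Ds$.
\end{proof}

\section{The basic estimate}

Let $\mc H=\mc H(E)$, $\mc L=\mc H(E_1)\in\Sub^*\mc H$, $F\in\mc H$ and
$H\in\mc H\ominus\mc L$. Given $w\in\bb C$, choose $G\in\mc L$ with $G(w)\neq0$, and set
\begin{equation}\label{Phi}
 \Phi_{F,H}(w):=\int_{\bb R}\frac{F(t)-\frac{F(w)}{G(w)}G(t)}{t-w}\,
 \overline{H(t)}\,\frac{dt}{|E(t)|^2}.
\end{equation}
This function comes from the proof of \cite[Theorem 26]{dB}, and is the main tool in
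\cite[Section 4]{BW1}. For fixed $G$ it is analytic where $G(w)\neq0$. For nonreal $w$,
a change of $G$ alters the fraction by an element of $\mc L$. Hence $\Phi_{F,H}$ is
entire and independent of $G$.

The function $\Phi_{F,H}$ may vanish identically although $(F,H)\neq0$. We therefore
work with
\[
 \Psi_{F,H}(w):=(F,H)+w\,\Phi_{F,H}(w).
\]

\begin{lemma}\label{basic}
We have $\Psi_{F,H}\in\Cart$ and $\Psi_{F,H}^\#=\Psi_{F^\#,H^\#}$. The measure
$d\mu:=t^2|H/E|^2dt$ is Poisson finite, and
\begin{equation}\label{est}
 |\Psi_{F,H}(w)|\leq\Big(\|F\|+\|G\|\,\Big|\frac{F(w)}{G(w)}\Big|\Big)V_\mu(w)^{1/2},
 \qquad w\in\bb C^+,\ G\in\mc L,\ G(w)\neq0.
\end{equation}
If $F\in R_{\nL|_D}(\mc H)$, then
\begin{equation}\label{estD}
 |\Psi_{F,H}|^2+|\Psi_{F,H}^\#|^2\lesssim V_\mu\quad\text{on }D\cap\bb C^+.
\end{equation}
\end{lemma}
\begin{proof}
The formula for $\Psi^\#_{F,H}$ follows by conjugating \eqref{Phi}. The quotient $F/G$
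and Cauchy integrals of $L^1$-functions are of bounded type in $\bb C^+$. So
$\Psi_{F,H}\in\Cart$ by Kre\u{\i}n's Theorem. Since $(G,H)=0$ and
$1+\frac w{t-w}=\frac t{t-w}$, we have
\[
 \Psi_{F,H}(w)=\int_{\bb R}\Big(F(t)-\frac{F(w)}{G(w)}G(t)\Big)
 \frac{t\,\overline{H(t)}}{t-w}\,\frac{dt}{|E(t)|^2},
\]
and the Schwarz inequality yields \eqref{est}. For $G:=K_{\mc L}(w,\cdot)$ we have
$\|G\|/|G(w)|=1/\nL(w)$. Using this choice for $F,H$ and for $F^\#,H^\#$, we obtain
\eqref{estD}.
\end{proof}

\begin{remark}\label{choice}
If $F\notin\mc L$, we take for $H$ the projection of $F$ onto $\mc H\ominus\mc L$, and
write $\Psi_F:=\Psi_{F,H}$. Then $\Psi_F(0)=\|H\|^2\neq0$.
\end{remark}

\section{Sets on which majorization represents all subspaces}

Our main result is the following statement, in which $D$ is arbitrary.

\begin{theorem}\label{main}
For $D\subseteq\bb C^+\cup\bb R$ the following are equivalent.
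\begin{enumerate}[$(i)$]
\item $\mc L=\mc R_{\nL|_D}(\mc H)$ for each de~Branges space $\mc H$ and each
 $\mc L\in\Sub^*\mc H$.
\item If $T\in\Cart$, and if there is a positive harmonic function $g$ in $\bb C^+$ with
 \begin{equation}\label{crit}
  |T(z)|^2+|T^\#(z)|^2\leq\frac{g(z)}{\Im z},\qquad z\in D\cap\bb C^+,
 \end{equation}
 then $T$ is constant.
\end{enumerate}
\end{theorem}

Taking for $g$ the multiples of $\Im z$, we see that $(ii)$ implies that $D$ is a
Liouville set. The converse requires that $D$ keeps some distance from $\bb R$. Much
less is needed if other majorants are admitted.

We call $D$ \emph{separated from $\bb R$} if there is $N$ such that
$\Im z\geq|z|^{-N}$ for all sufficiently large $z\in D$. We call $D$ \emph{tame} if
there is $N$ such that each sufficiently large $z\in D$ either satisfies
$\Im z\geq|z|^{-N}$, or lies in a connected subset of $D$ of diameter at least
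$|z|^{-N}$. All unions of nondegenerate rays and lines are tame.

\begin{theorem}\label{tame}
For a tame set $D\subseteq\bb C^+\cup\bb R$ the following are equivalent.
\begin{enumerate}[$(i)$]
\item $D$ is a Liouville set.
\item $\mc L=\mc R_{\mf m_{E_1}|_D}(\mc H)$ for each de~Branges space $\mc H$ and each
 $\mc L=\mc H(E_1)\in\Sub^*\mc H$.
\item For each de~Branges space $\mc H$ and each $\mc L\in\Sub^*\mc H$, there is some
 $\mf m:D\to[0,\infty)$ with $\mc L=\mc R_{\mf m}(\mc H)$.
\end{enumerate}
If $D$ is separated from $\bb R$, they are also equivalent to
\begin{enumerate}[$(i)$]\setcounter{enumi}{3}
\item $\mc L=\mc R_{\nL|_D}(\mc H)$ for each de~Branges space $\mc H$ and each
 $\mc L\in\Sub^*\mc H$.
\end{enumerate}
\end{theorem}

\begin{remark}
The equality \eqref{rep} holds for \emph{all} de~Branges subspaces of all spaces if and
only if $D$ satisfies Theorem~\ref{main}, $(ii)$, and $\bb R\subseteq\clos D$. Indeed,
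if $\bb R\subseteq\clos D$, then each $F\in R_{\nL|_D}(\mc H)$ vanishes at the common
real zeros of $\mc L$ with at least the same multiplicity. We may thus apply
Theorem~\ref{main} in the subspace of $\mc H$ defined by these zeros. If
$x\in\bb R\setminus\clos D$, then \eqref{rep} fails for the multiples of $z-x$ within
the polynomials of degree at most $1$.
\end{remark}

\begin{proofof}{Theorem~\ref{main}}
Assume that $(i)$ fails. Then there are $\mc H$, $\mc L$ and
$F\in R_{\nL|_D}(\mc H)\setminus\mc L$. By \eqref{estD}, the function $\Psi_F$
satisfies \eqref{crit} with a multiple of $\Im q_\mu$ as $g$. If $\Psi_F$ is not
constant, $(ii)$ fails. If it is constant, then it is a nonzero constant, and
$V_\mu\gtrsim1$ on $D\cap\bb C^+$. In this case $(ii)$ fails by Lemma~\ref{thin}.

Conversely, assume that a nonconstant function $T_0\in\Cart$ satisfies \eqref{crit}. We
may take $T_0$ real. We are going to construct a pair which violates \eqref{rep}.

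\step{Step 1: A discrete measure.}
By the Herglotz representation, $g(z)/\Im z$ is the sum of a constant and some
$V_{\mu_0}$. Set $T(z):=(T_0(z)-T_0(0))/z$. This is a nonzero real function in $\Cart$.
Let $\mu$ be a large multiple of the sum of $\mu_0$ and the unit mass at $0$. Treating
$|z|\geq1$ and $|z|<1$ separately, we see that $|T|^2\leq V_\mu$ on $D\cap\bb C^+$.

For $k\in\bb Z$ choose a positive integer $N_k\geq\max_{|z-k|\leq2}|T(z)|^2$, and split
$[k,k+1)$ into $N_k$ half-open intervals of equal length. For each interval $I$ so
obtained, let $t_I$ be its centre and set $\nu_I:=\mu(I)+|I|$. The measure $\nu$ with
masses $\nu_I$ at the points $t_I$ is Poisson finite, and its support is discrete. We
claim that
\begin{equation}\label{disc}
 |T(z)|^2\leq4\sum_I\frac{\nu_I}{|z-t_I|^2},\qquad z\in D.
\end{equation}
If $|z-t_I|\leq|I|$ for some $I\subseteq[k,k+1)$, then $|z-k|\leq2$, and the
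corresponding summand is at least $1/|I|=N_k$. Otherwise $z$ is not real, and
$|z-t|\geq\frac12|z-t_I|$ for all $I$ and all $t\in I$. Then
$V_\mu(z)\leq4V_\nu(z)$. This proves \eqref{disc}.

\step{Step 2: The space $\mc L$.}
Let $A_1$ be a real entire function with simple zeros at the points $t_I$ and no other
zeros. Set $B_1:=q_\nu A_1$. Then $E_1:=A_1-iB_1$ belongs to $\HB$ and has no real
zeros. The kernel of $\mc L:=\mc H(E_1)$ is
\[
 K_{\mc L}(w,z)=\sum_Ie_I(z)\overline{e_I(w)},\qquad
 e_I(z):=\sqrt{\frac{\nu_I}\pi}\,\frac{A_1(z)}{z-t_I}.
\]
Since $e_I(t_J)\neq0$ exactly for $I=J$, each $e_I$ is a normalized multiple of
$K_{\mc L}(t_I,\cdot)$, and these functions form an orthonormal basis of $\mc L$. Hence
there is a measure $\sigma$ on $\{t_I\}$ with $\|G\|^2_{\mc L}=\int|G|^2d\sigma$,
$G\in\mc L$. By \eqref{disc}, the real entire function $F:=A_1T$ satisfies
$|F|^2\leq4\pi\nL^2$ on $D$. It is nonzero and vanishes at all points $t_I$, so
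$F\notin\mc L$.

\step{Step 3: The space $\mc H$.}
Choose $E_0$ for $T$ according to Lemma~\ref{E0}, and define
\[
 \mc H:=\mc H(E_0E_1)\cap L^2(\sigma),\qquad
 \|G\|^2_{\mc H}:=\|G\|^2_{\mc H(E_0E_1)}+\int|G|^2d\sigma.
\]
This is a Hilbert space with continuous point evaluations. Its norm depends only on the
values of $|G|$ on $\bb R$, so it is a de~Branges space. Since $|E_0|\geq1$, we have
$\mc L\subseteq\mc H$ and
\[
 \|G\|^2_{\mc L}\leq\|G\|^2_{\mc H}\leq2\|G\|^2_{\mc L},\qquad G\in\mc L.
\]
Thus $\mc L$ is closed in $\mc H$. Endowed with the norm of $\mc H$ it belongs to
$\Sub^*\mc H$, and this change of norm alters $\nL$ by a factor between $2^{-1/2}$ and
$1$. Finally, $F/(E_0E_1)=(A_1/E_1)(T/E_0)\in H^2$, and $F$ vanishes on the support of
$\sigma$. Hence $F\in R_{\nL|_D}(\mc H)\setminus\mc L$.
\end{proofof}

For the second theorem we need to control $\Phi_{F,H}$ near the real axis. We use a
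weak type estimate, an idea which appears in \cite[Appendix A]{BW1} and is credited
there to A.~Poltoratski.

\begin{lemma}\label{poly}
Let $D$ be tame, $F\in R_{\mf m_{E_1}|_D}(\mc H)$, and $H\in\mc H\ominus\mc L$. Then
$\Phi_{F,H}$ is bounded on $D$ by a power of $2+|z|$.
\end{lemma}
\begin{proof}
Write $\Phi:=\Phi_{F,H}$, and use \eqref{Phi} with $G:=K_{\mc L}(i,\cdot)$. By
\eqref{ker}, for all large $z\in D$,
\begin{equation}\label{cau}
 |\Phi(z)|\lesssim|\hat f_1(z)|+|\hat f_2(z)|,\qquad
 \hat f_j(z):=\int_{\bb R}\frac{f_j(t)}{t-z}\,dt,
\end{equation}
where $f_1:=F\overline H/|E|^2$ and $f_2:=G\overline H/|E|^2$. These functions are
integrable and real analytic, so $\hat f_j$ extends continuously from $\bb C^+$ to
$\bb R$. If $\Im z\geq|z|^{-N}$, then \eqref{cau} gives $|\Phi(z)|\lesssim|z|^N$.

The nontangential maximal function
$f_j^*(x):=\sup\{|\hat f_j(z)|:|\Re z-x|<\Im z\}$ exceeds $\lambda$ on an open set of
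measure $O(1/\lambda)$, cf.\ \cite[Chapters I, III]{G}. Each point of
$\bb C^+\cup\bb R$ with $|\hat f_j|>\lambda$ lies in a closed disk which has a
component of this set as its diameter. Hence the large points of $D$ with
$|\Phi|>\lambda$ are covered by disks whose diameters sum to at most $C/\lambda$.

Let $w\in D$, with $R:=|w|$ large, lie in a connected subset of $D$ of diameter at
least $R^{-N}$. Set $r:=\frac12R^{-N}$ and $\lambda:=R^{N+2}$. Each circle $|z-w|=s$,
$0<s<r$, meets $D$. So the set $S$ of those $s\in(0,r)$ for which
$\min_{|z-w|=s}|\Phi|\leq\lambda$ has measure at least $r-C/\lambda$. It follows that
$\int_Sds/s\geq\log(R^2/2C)$. Beurling's minimum modulus estimate \cite{Be} states that,
with an absolute constant,
\[
 \log^+\frac{|\Phi(w)|}\lambda\lesssim
 \exp\Big(-\frac12\int_S\frac{ds}s\Big)\max_{|z-w|=r}\log^+\frac{|\Phi(z)|}\lambda.
\]
Since $\Phi$ is of exponential type, the right side is $O(R^{-1}\cdot R)$. Thus
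$|\Phi(w)|\lesssim R^{N+2}$.
\end{proof}

\begin{proofof}{Theorem~\ref{tame}}
Each of $(ii)$ and $(iv)$ trivially implies $(iii)$.

Assume that $(i)$ fails, and let $T\in\Cart$ be real, nonconstant, and bounded on $D$.
Let $\mc H:=\mc H(E_0)$ be as in Lemma~\ref{E0}, and let $\mc L\in\Sub^*\mc H$ be the
space of constants. If $\mc L=\mc R_{\mf m}(\mc H)$, then $1\in R_{\mf m}(\mc H)$, and
hence also $T\in R_{\mf m}(\mc H)$. This is impossible, so $(iii)$ fails.

Now assume that $(i)$ holds, but that $(ii)$ fails, or that $D$ is separated from
$\bb R$ and $(iv)$ fails. By \eqref{incl} we find a function $F\notin\mc L$ which is
majorized by the respective majorant. In both cases $\Psi_F$ satisfies \eqref{estD}.
Moreover, $|\Psi_F|\lesssim1+|z|^n$ on $\Ds$ for some $n$. In the first case this
follows from Lemma~\ref{poly}, applied to $F,H$ and to $F^\#,H^\#$. In the second it
follows from \eqref{estD} and \eqref{V}.

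Subtract from $\Psi_F$ its Taylor polynomial of degree $n-1$, and divide by $z^n$. The
result belongs to $\Cart$ and is bounded on $\Ds$, hence is constant. So $\Psi_F$ is a
nonzero polynomial, and $|\Psi_F|\gtrsim1$ outside a disk. By \eqref{estD} and
\eqref{V}, we have $V_\mu\gtrsim1$ on $D\cap\bb C^+$. This contradicts
Lemma~\ref{thin}.
\end{proofof}

Combined with Appendix~A, Theorem~\ref{tame} gives explicit criteria.

\begin{corollary}\label{explicit}
For the following sets $D$, the equality \eqref{rep} holds for all $\mc H$ and all
$\mc L\in\Sub^*\mc H$ if and only if the stated condition is satisfied.
\begin{enumerate}[$(i)$]
\item $D=\{iy_n:n\in\bb N\}$, where $1\leq y_1<y_2<\dots$ and $y_{n+1}-y_n$ is
 nondecreasing. The condition is $\sum_n1/y_n=\infty$.
\item $D=\{re^{i\theta(r)}:r\geq1\}$, where $\theta\in C^1$ takes values in a compact
 subset of $(0,\pi)$, $r\theta'(r)$ is bounded, and
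 $\int_1^\infty r\theta'(r)^2dr<\infty$. The condition is
 \[
  \int_1^\infty\exp\Big(\frac\pi2\int_1^r\frac{dt}{t\,\vartheta(t)}\Big)\frac{dr}{r^2}
  =\infty\quad\text{for both }\vartheta=\theta\text{ and }\vartheta=\pi-\theta.
 \]
\end{enumerate}
If the condition is violated, some subspace is not represented by any majorant on $D$.
\end{corollary}
\begin{proof}
Both sets are separated from $\bb R$, so we have to decide whether they are Liouville
sets. For $(i)$ this is done in Theorem~\ref{seq}.

For $(ii)$, extend $\theta$ smoothly to $(0,\infty)$, constant near $0$, and apply
Theorem~\ref{arc}. In logarithmic coordinates each of the domains $\Omega_\pm$ is a
strip $\{|v|<a(u)\}$, where $a$ is bounded above and away from zero, and $a'$ is
bounded and square integrable. For such strips, the inequalities of Ahlfors and
Warschawski \cite{W} show that the symmetric conformal map onto
$\{|\Im\zeta|<\frac\pi2\}$ equals $\frac\pi2\int_0^udt/a(t)+O(1)$ on the positive axis.
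Hence $\phi_+(r)$ and $\phi_-(-r)$ are comparable to the two exponentials above.
\end{proof}

\begin{example}
\begin{enumerate}[$(i)$]
\item Let $\theta(r)=\frac\pi2-c/\log r$ for large $r$. The two exponentials are
 comparable to $r(\log r)^{\pm2c/\pi}$, and the condition becomes $|c|\leq\frac\pi2$.
 Among the rays $e^{i\pi\beta}[1,\infty)$, only the vertical one satisfies it.
\item Let $D_0$ be an oblique ray. Then $\bb R\cup D_0$ is a tame Liouville set, and
 $\mf m_{E_1}$ represents all subspaces, cf.\ \cite[Proposition 4.8]{BW1}. The majorant
 $\nL$ does not, since real points play no role in Theorem~\ref{main}, $(ii)$.
\item The set $\bb Z\cup D_0$ is a Liouville set, too. A function of $\Cart$ which is
 bounded on $D_0^{\rm s}$ has zero exponential type, and by P\'olya's Theorem
 \cite[Chapter 10]{Bo} it is constant if it is bounded on $\bb Z$. Take a pair
 $\mc L\subseteq\mc H$ which is not represented by any majorant on $D_0$, and multiply
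 all functions by $\sin\pi z$. The new pair is not represented by any majorant on
 $\bb Z\cup D_0$. So tameness cannot be omitted from Theorem~\ref{tame}. We do not have
 a description of all sets with property $(iii)$ of that theorem.
\end{enumerate}
\end{example}

\section{Majorization on oblique rays}

We now consider a single pair $\mc L\subseteq\mc H$. The first theorem gives the
optimal growth condition, and the second an exact criterion.

\begin{theorem}\label{ray}
Let $D:=e^{i\pi\beta}[h,\infty)$ with $h>0$, $0<\beta<\frac12$, and set
$\rho:=(2-2\beta)^{-1}$.
\begin{enumerate}[$(i)$]
\item Let $\mc H$ be a de~Branges space and $\mc L\in\Sub^*\mc H$. Then
 $\mc L=\mc R_{\nL|_D}(\mc H)$ whenever
 \begin{equation}\label{growth}
  \liminf_{y\to+\infty}\frac1{y^\rho}\log\frac{\nH(iy)}{\nL(iy)}=0.
 \end{equation}
\item There exist a de~Branges space $\mc H$ whose elements have at most finite type
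 with respect to the order $\rho$, and $\mc L\in\Sub^*\mc H$, such that
 $\log(\nH(iy)/\nL(iy))=O(y^\rho)$ and $\mc L\neq\mc R_{\mf m}(\mc H)$ for every
 $\mf m:D\to[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{pair}
Let $h>0$, and let $D\subseteq\{\Im z\geq h\}$ contain a sequence which tends to
$\infty$ nontangentially. Let $\mc H=\mc H(E)$, $\mc L=\mc H(E_1)\in\Sub^*\mc H$, and
$(A,B)=(A_1,B_1)W$ as in Section~2. Then the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\mc L=\mc R_{\nL|_D}(\mc H)$.
\item $\mc L=\mc R_{\mf m_{E_1}|_D}(\mc H)$.
\item Each element of $\mc K(W)$ which is bounded on $\Ds$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of \cite[Theorem 4.2]{BW1} implies \eqref{growth}. Indeed, it gives
$\log|E(iy)|\leq o(y^\rho)$, while $|E_1(iy)|$ is nondecreasing since $E_1\in\HB$ has
order less than $1$; now use \eqref{ker}. Condition \eqref{growth}, however, puts no
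restriction on the growth of $\mc L$. Rays in the second quadrant are covered by
symmetry.
\end{remark}

\begin{proofof}{Theorem~\ref{ray}}
\step{Part $(i)$.}
Assume that $F\in R_{\nL|_D}(\mc H)\setminus\mc L$. By \eqref{estD}, the function
$\Psi_F$ tends to $0$ along $\Ds$. To estimate its growth, set $G:=K_{\mc L}(i,\cdot)$
and
\[
 g:=P\big[\log^+|G/E|\big]-\log|G/E|.
\]
Since $G/E\in H^2$ has no zeros in $\bb C^+$, the function $g$ is harmonic and
nonnegative. We have $\log^+|G/E|\in L^1(\bb R)$, so \eqref{ker} gives
\[
 g(iy)\leq\log\frac{\nH(iy)}{\nL(iy)}+O(\log y),\qquad y\to+\infty.
\]
Moreover, $|E/G|\leq e^g$ and $|F/E|,|F^\#/E|\lesssim(\Im w)^{-1/2}$. By \eqref{est}
and \eqref{V}, both $\log^+|\Psi_F(w)|$ and $\log^+|\Psi_F^\#(w)|$ are at most
\[
 g(w)+C\log(2+|w|)+C\log^+\frac1{\Im w},\qquad w\in\bb C^+.
\]
Integrate over $\bb C^+\cap\{|w|<2r\}$ and use \eqref{area}. By subharmonicity,
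\[
 \max_{|w|=r}\log^+|\Psi_F(w)|\lesssim g(ir)+\log r,\qquad r\geq2.
\]
By \eqref{growth}, the right side is $o(r^\rho)$ along a sequence. The rays
$\arg w=\pm\pi\beta$ divide the plane into two sectors of opening at most $\pi/\rho$.
The Phragm\'en--Lindel\"of Principle shows that $\Psi_F$ is bounded, and hence vanishes
identically. This contradicts Remark~\ref{choice}.

\step{Part $(ii)$.}
The function $E(z):=\prod_{n\geq1}(1-izn^{-1/\rho})$ belongs to $\HB$ and has order
$\rho$ and finite type. Hence the elements of $\mc H:=\mc H(E)$, and also $\nH(iy)$,
grow at most like $\exp(C|z|^\rho)$. In the closed upper half-plane each factor has
modulus at least $1$, and at least $\sqrt2$ if $n\leq|z|^\rho$. So
$|E(z)|\gtrsim2^{|z|^\rho/2}$ there.

Apply Lemma~\ref{tract} to the sector $\Omega:=\{|\arg(-z)|<\pi(1-\beta)\}$ and
$\phi(z):=\frac14(-z)^\rho$. We obtain a nonconstant entire function $T$ which is
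bounded on $\Ds$ and satisfies $|T(z)|\lesssim\exp(\frac14|z|^\rho)$. (A suitably
scaled Mittag-Leffler function would serve as well.) Since $\frac14<\frac12\log2$, we
have $1,T\in\mc H$. Let $\mc L$ be the space of constants. Every majorant on $D$ which
majorizes $1$ also majorizes $T$ and $T^\#$, and the assertion follows.
\end{proofof}

\begin{proofof}{Theorem~\ref{pair}}
By \eqref{incl}, $(i)$ implies $(ii)$. Assume $(ii)$, and let $f\in\mc K(W)$ be bounded
on $\Ds$. Then $\Delta_0f=O(1/|z|)$ on $\Ds$. Since $|A_1|,|B_1|\leq|E_1|$ in
$\bb C^+$, we have $U\Delta_0f\in R_{\mf m_{E_1}|_D}(\mc H)\subseteq\mc L$. But
$U\Delta_0f\perp\mc L$, so $\Delta_0f=0$. This proves $(iii)$.

Assume $(iii)$, and let $F\in R_{\nL|_D}(\mc H)$. Write $F=F_0+Uf$ with $F_0\in\mc L$
and $f\in\mc K(W)$. The key point is that the components of $f$ are themselves of the
form $\Psi_{F,H}$. By \eqref{iso} there exist $H_\pm\in\mc H\ominus\mc L$ with
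$(Uk,H_\pm)=k_\pm(0)$ for all $k\in\mc K(W)$. For nonreal $w$ set
$S_w:=F_0+f_+(w)A_1+f_-(w)B_1$. Then $S_w(w)=F(w)$, and
\[
 \frac{F(z)-\frac{F(w)}{G(w)}G(z)}{z-w}
 =(U\Delta_wf)(z)+\frac{S_w(z)-\frac{S_w(w)}{G(w)}G(z)}{z-w}.
\]
The last term belongs to $\mc L$, by the definition of $\mc H(E_1)$. Therefore
\[
 \Psi_{F,H_\pm}(w)=f_\pm(0)+w\,(\Delta_wf)_\pm(0)=f_\pm(w).
\]
Now \eqref{estD} and \eqref{V} show that $|f(w)|\lesssim|w|/|\Im w|$ on $\Ds$. Hence
$\Delta_0f$ is bounded on $\Ds$, and is constant by $(iii)$. Again by \eqref{estD}, $f$
tends to $0$ along the given nontangential sequence. Being a polynomial, $f$ vanishes
identically. Thus $F\in\mc L$.
\end{proofof}

So the validity of \eqref{rep} depends on $W$ alone. In particular, the choice of a
one-dimensional subspace in Theorem~\ref{ray}, $(ii)$, is not the reason why
\eqref{rep} fails there.

\begin{corollary}\label{every}
Let $D$ be an oblique ray as in Theorem~\ref{ray}. Every de~Branges space $\mc L$ is
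contained isometrically in a de~Branges space $\mc H$ with $\mc L\in\Sub^*\mc H$ and
$\mc L\neq\mc R_{\nL|_D}(\mc H)$.
\end{corollary}
\begin{proof}
Let $W$ be the matrix belonging to the pair from Theorem~\ref{ray}, $(ii)$. The smaller
space of that pair consists of the constants. So the corresponding functions $A_1,B_1$
span the polynomials of degree at most $1$, and $\mc K(W)$ cannot contain all constant
vectors.

Write the given space as $\mc L=\mc H(E_1)$. The vectors $\binom uv$ with
$uA_1+vB_1\in\mc L$ form a subspace of $\bb C^2$ which is invariant under conjugation.
It is proper since $E_1\notin\mc L$. Multiplying $E_1$ by a unimodular constant rotates
this subspace, so we can arrange that it meets $\mc K(W)$ only in $0$. Then
$(A,B):=(A_1,B_1)W$ defines a space $\mc H$ with $\mc L\in\Sub^*\mc H$. Apply
Theorem~\ref{pair} to both pairs.
\end{proof}

\appendix
\section{Liouville theorems for curves and sequences}

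Let $D$ be a simple arc from $0$ to $\infty$ with $D\setminus\{0\}\subseteq\bb C^+$.
Then $\bb C\setminus\Ds$ consists of two symmetric Jordan domains $\Omega_+$ and
$\Omega_-$, which contain the positive and the negative half-axis, respectively. Let
$\phi_\pm$ be the conformal map of $\Omega_\pm$ onto $\{\Re\zeta>0\}$ which fixes $0$
and $\infty$, commutes with conjugation, and satisfies $\phi_\pm(\pm1)=1$. No
regularity of the arc is assumed.

\begin{theorem}\label{arc}
The arc $D$ is a Liouville set if and only if
\[
 \int_1^\infty\frac{\phi_+(x)}{x^2}\,dx=\int_1^\infty\frac{\phi_-(-x)}{x^2}\,dx=\infty.
\]
\end{theorem}
\begin{proof}
\step{Step 1: Necessity.}
Assume that, say, the first integral is finite. Set $M:=\Re\phi_+$ in $\Omega_+$ and
$M:=0$ elsewhere. Then $P[M]$ exists. The map $\phi_+$ takes $\Omega_+\cap\bb C^+$ onto
the first quadrant. There the harmonic function $\Re\zeta-P[M]\circ\phi_+^{-1}$ is at
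most $|\zeta|$, and has nonpositive upper limits on the boundary. By the
Phragm\'en--Lindel\"of Principle, $M\leq P[M]$ in $\bb C^+$. Hence the function $T$
provided by Lemma~\ref{tract} is of bounded type in both half-planes. It is nonconstant
and bounded on $\Ds$.

\step{Step 2: Sufficiency.}
Let $T\in\Cart$ be real and nonconstant, with $\sup_{\Ds}|T|<1$. Then $T$ is unbounded
in one of the two domains, say in $\Omega_+$. We show that the first integral is finite.

The function $\psi(\lambda):=\phi_+^{-1}(\sqrt\lambda)$ maps
$\bb C\setminus(-\infty,0]$ onto $\Omega_+$. It takes $\bb C^+$ into $\bb C^+$, and is
positive and unbounded on $(0,\infty)$. Hence $1/\psi$ is a Stieltjes function without
constant term, that is,
\[
 \frac1{\psi(\lambda)}=\int_{[0,\infty)}\frac{d\tau(a)}{\lambda+a}
\]
with a positive measure $\tau$. The substitution $x=\psi(s)$ gives
\begin{equation}\label{tau}
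 \int_1^\infty\frac{\phi_+(x)}{x^2}\,dx
 =\int\!\!\int_1^\infty\frac{\sqrt s\,ds}{(s+a)^2}\,d\tau(a)
 \lesssim\int\frac{d\tau(a)}{\sqrt{1+a}}.
\end{equation}
If $\tau$ is finite we are done. Otherwise $\psi(iy)=o(y)$, so $T\circ\psi$ has
nonpositive mean type. This function is of bounded type in $\bb C^+$ and continuous up
to $\bb R$. Hence $v:=\log^+|T\circ\psi|$ satisfies $v\leq P[v]$ in $\bb C^+$.

Extended by $0$ to $(-\infty,0]$, the function $v$ is subharmonic in $\bb C$, symmetric,
and unbounded. By the Phragm\'en--Lindel\"of Principle and \eqref{area}, for large $a$,
\[
 \sqrt a\lesssim\max_{|\lambda|=a}v\lesssim P[v](ia)\lesssim a\,\mc J(a),\qquad
 \mc J(a):=\int_0^\infty\frac{v(s)\,ds}{(s+a)^2}.
\]
As $\mc J$ is positive and decreasing, $\mc J(a)\gtrsim(1+a)^{-1/2}$ for all $a\geq0$.
Since $T\in\Cart$ and $|T|<1$ near $0$, it follows that
\[
 \int\frac{d\tau(a)}{\sqrt{1+a}}\lesssim\int\mc J(a)\,d\tau(a)
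 =\int_0^\infty\frac{\log^+|T(x)|}{x^2}\,dx<\infty.
\]
Together with \eqref{tau}, this completes the proof.
\end{proof}

For separated real sequences and the class of all functions of zero exponential type,
the analogous question is P\'olya's problem, which was solved by Mitkovski and
Poltoratski \cite{MP}. Within $\Cart$, sequences of zero density on the imaginary axis
can suffice. Step~2 below is a local form of the classical sampling argument based on
Bernstein's inequality.

\begin{theorem}\label{seq}
Let $\Lambda\subseteq[1,\infty)$ be closed, and let $\delta(r)$ be the length of the
longest component of $(0,r)\setminus\Lambda$. If
\begin{equation}\label{gap}
 \int_1^\infty\frac{dr}{r\,\delta(r)}=\infty,
\end{equation}
then $i\Lambda$ is a Liouville set. If $\Lambda=\{y_1<y_2<\dots\}$ and $y_{n+1}-y_n$ is
nondecreasing, then $i\Lambda$ is a Liouville set if and only if $\sum1/y_n=\infty$.
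\end{theorem}
\begin{proof}
The second statement follows from the first. Indeed, $\delta(r)\lesssim y_{n+1}-y_n$ on
$[y_n,y_{n+1}]$, so $\sum1/y_n=\infty$ implies \eqref{gap}. If the series converges,
then $\prod(1+z^2/y_n^2)$ belongs to $\Cart$ and vanishes on $\pm i\Lambda$.

Assume \eqref{gap}, and let $T\in\Cart$ be real, nonconstant, and bounded on
$\pm i\Lambda$. We replace $T$ by a multiple of the square of its even or its odd part.
Thus we may assume that $T$ is even, hence real on both axes, and that $|T|\leq1$ on
$\pm i\Lambda\cup\{0\}$. Set $u:=\log^+|T/2|$ and $m(R):=4+\max_{|z|\leq R/2}u$.

\step{Step 1: $m(R)\delta(R)/R\to0$ along some sequence $R\to\infty$.}
The subharmonic function $u$ has a harmonic majorant in $\bb C^+$ and vanishes near $0$.
Its Riesz--Herglotz representation can therefore be written as
\[
 u(z)=py+\int k(z,\zeta)\,d\gamma(\zeta),\qquad
 k(z,\zeta):=\frac{|\zeta|^2}{4\eta}\log\Big(1+\frac{4y\eta}{|z-\zeta|^2}\Big).
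\]
Here $y=\Im z>0$, $\eta=\Im\zeta$, $p\geq0$, and $\gamma$ is a finite real measure on
$(\bb C^+\cup\bb R)\setminus\{0\}$. For $\eta=0$ the kernel is defined by continuity.
Set
\[
 \varepsilon(R):=\int\min\Big\{\frac{|\zeta|}R,\frac R{|\zeta|}\Big\}\,d|\gamma|(\zeta),
 \qquad\text{so that}\quad\int_0^\infty\varepsilon(R)\frac{dR}R<\infty.
\]
Write $u=\kappa y+v$ with the constant $\kappa:=p+\gamma(\{|\zeta|>2R\})$. We claim
that the mean values of $|v|$ over the half-disk $\bb C^+\cap\{|z|<R\}$ and over the
segment $i(0,R)$ are both $O(R\varepsilon(R))$.

If $|z|<R$ and $|\zeta|>2R$, then $|k(z,\zeta)-y|\lesssim R^2/|\zeta|$. Let
$|\zeta|\leq2R$. Then both mean values of $k(\cdot,\zeta)$ are $O(|\zeta|)$. For the
half-disk this follows from $0\leq k\leq|\zeta|^2/|z-\zeta|$. On the segment, the same
bound gives $k\leq4|\zeta|$ unless $|z-\zeta|<|\zeta|/4$. In that case
$\eta\geq|\zeta|/2$, so $k\leq|\zeta|\log(1+2|\zeta|/|z-\zeta|)$, and this part
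contributes $O(|\zeta|^2)$ to the integral. The claim follows.

Let $n(R)$ be the number of zeros of $T^2-4$ on $i(0,R)$. By the Blaschke condition,
$\int_1^\infty n(R)R^{-2}dR<\infty$. In view of \eqref{gap}, there is a sequence of
values $R\to\infty$ along which
\begin{equation}\label{good}
 \delta(R)\Big(\frac{1+n(R)}R+\varepsilon(R)\Big)\to0.
\end{equation}
From now on $R$ runs through this sequence. Each component of $(0,R)\setminus\Lambda$
on which $u(iy)$ does not vanish identically contains a zero of $T(iy)^2-4$. Hence, for
large $R$, we have $u(iy)=0$ on a subset of $(0,R)$ of measure at least
$R-n(R)\delta(R)\geq R/2$. Integrating $\kappa y=-v(iy)$ over this set gives
$|\kappa|\lesssim\varepsilon(R)$. So the mean value of $u$ over the half-disk is
$O(R\varepsilon(R))$. By symmetry and subharmonicity,
$m(R)\lesssim1+R\varepsilon(R)$. Now \eqref{good} yields the assertion of Step~1.

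\step{Step 2: $|T|\leq2$ on the imaginary axis.}
Fix $y_0\in\bb R$, set $\varrho:=R/4$ and $m:=m(R)$, and consider
\[
 f(z):=T(iz)\exp\big(-16m(z-y_0)^2/\varrho^2\big).
\]
For large $R$, we have $|T(iz)|\leq e^m$ and $|f|\leq e^{17m}$ in the disk
$|z-y_0|\leq\varrho$. At the real points of this disk with $|x-y_0|\geq\varrho/4$ we
have $|f|\leq1$. Let $S$ be the maximum of $|f|$ on the real diameter, and assume that
$S>2$. Then $S$ is attained at a point $x^*$ with $|x^*-y_0|<\varrho/4$.

The Two Constants Theorem in the two half-disks gives
$|f(z)|\leq S\exp(Cm|\Im z|/\varrho)$ for $|z-y_0|\leq3\varrho/4$. By Cauchy's estimate
on circles of radius $\varrho/m$, we obtain $|f'(x)|\leq C'Sm/\varrho$ for real $x$
with $|x-y_0|\leq\varrho/2$. Here $C$ and $C'$ are absolute constants. Within distance
$\delta(R)\leq\varrho/4$ from $x^*$ there is a point of $\pm\Lambda\cup\{0\}$, and at
this point $|f|\leq1$. Hence $S\leq1+C'Sm\delta(R)/\varrho$. By Step~1 this is
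impossible for large $R$. Thus $|T(iy_0)|=|f(y_0)|\leq2$.

\step{Step 3: Conclusion.}
Since $\delta(R)\geq1$, Step~1 shows that $m(R)=o(R)$ along a sequence. By Step~2 and
the Phragm\'en--Lindel\"of Principle in the left and right half-planes, $T$ is bounded.
This is a contradiction, since $T$ is not constant.
\end{proof}

\section{Summary of results}

\heading{a. Validity of $\mc L=\mc R_{\nL|_D}(\mc H)$ for all $\mc H$ and all $\mc L\in\Sub^*\mc H$.}
\[
\begin{array}{l|l|l}
 D & \text{necessary and sufficient condition} & \text{reference}\\ \hline\hline
 \text{arbitrary} & \text{only constants satisfy \eqref{crit}} & \ref{main}\\
 \text{separated from }\bb R & D\text{ is a Liouville set} & \ref{tame}\\
 \text{arc, separated from }\bb R & \int_1^\infty\phi_\pm(\pm x)x^{-2}dx=\infty
   & \ref{tame},\ \ref{arc}\\
 \{iy_n\},\text{ nondecreasing gaps} & \sum1/y_n=\infty & \ref{explicit}\\
 e^{i\pi\beta}[h,\infty),\ 0<\beta<1 & \beta=\frac12 & \ref{explicit}\\ \hline
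\end{array}
\]

\heading{b. Validity for one pair, when $D=e^{i\pi\beta}[h,\infty)$, $0<\beta<\frac12$, $\rho=(2-2\beta)^{-1}$.}
\[
\begin{array}{l|l|l}
 \text{condition} & \text{status} & \text{reference}\\ \hline\hline
 \liminf y^{-\rho}\log(\nH/\nL)(iy)=0 & \text{sufficient} & \ref{ray}\\
 \log(\nH/\nL)(iy)=O(y^\rho) & \text{not sufficient} & \ref{ray}\\
 \text{in }\mc K(W)\text{ only constants are bounded on }\Ds
   & \text{equivalent} & \ref{pair}\\ \hline
\end{array}
\]

\end{document}
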